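# Cirquent calculus simplified: the pigeonhole principle and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze showed that his cirquent calculus **CL8**, which has no cut, extension or substitution, proves the pigeonhole principle in polynomial size. We give a simpler proof. Negative literals are dealt with once, at the start. What remains is a single negation-free induction on Cook's recurrence, whose step consists of two short calculations. The dual auxiliary formulas of the original proof disappear, together with the second induction that they required. Sharing is handled by one lemma, which turns term rewriting into **CL8**-derivations. The same lemma gives a short proof of Japaridze's other principal theorem, the soundness and completeness of **CL8** for abstract resource semantics. No earlier result is assumed.

## 1. Introduction

The idea of this paper can be put as a question:

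> *If the inductive proof of the pigeonhole principle does not use negation, why should its formalization?*

The proof in question is Cook's [5, 6]. Pigeons $0,\dots,k$ sit in holes $1,\dots,k$. Remove pigeon $k$ and hole $k$, and send whoever sat in hole $k$ to where pigeon $k$ used to sit. If $X_{ij}$ says that pigeon $i$ sat in hole $j$, then the new seating is

$$X'_{ij}=X_{ij}\vee(X_{ik}\wedge X_{kj}).$$

If everybody had a seat, then everybody who remains has one, unless two pigeons shared hole $k$. And a collision in the new seating implies a collision in the old one. Both statements are implications between negation-free formulas.

Iterating the recurrence produces formulas of exponential size but circuits of polynomial size. This suits **CL8**, Japaridze's calculus of circuit-like objects called *cirquents*, and he proved that the pigeonhole principle has polynomial size proofs in it [11, Theorem 8.6].

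His argument reduces the whole tautology, negative literals included, to a smaller instance. It therefore accompanies each auxiliary formula $X^k_{ij}$ with a formula $Y^k_{ij}$, which plays the part of its negation and carries some additional conjuncts. One induction establishes all the disjunctions $X^k_{ij}\vee Y^k_{ij}$. A second induction, running in the opposite direction, recovers the tautology. The two inductive steps take about thirty displayed transformations.

We formalize only the two implications above. There is an apparent obstacle: **CL8** has no rule for discarding a conjunct. After finding a collision $A$, one is typically left with $A\wedge B$, where $B$ is a fact that is no longer needed. But **CL8** does allow us to pass

$$\text{from}\quad A\wedge B\quad\text{to}\quad A\vee(B\wedge C),$$

with $C$ of our choice. If $B$ puts some pigeon into a hole, we let $C$ put another pigeon into the same hole. The leftover $B\wedge C$ is then one of the disjuncts of the goal, and can stay. We call this *parking* $B$.

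Sections 2 and 3 define cirquents and **CL8**. Section 4 shows that one may calculate with terms and forget about sharing. Section 5 uses this to reprove soundness and completeness [11, Theorem 5.4]. Section 6, which is independent of Section 5, proves the pigeonhole theorem.

## 2. Cirquents and terms

A **literal** is an atom $P$ or its negation $\neg P$, and these two are **opposite**. A **cirquent** is a finite directed acyclic graph with a **root** from which all nodes are reachable. Edges lead from parents to children. Each node is either a **port**, which is childless and labeled with a literal, or a **gate**, which is labeled with $\wedge$ or $\vee$ and may be childless. Different ports may have the same label. We identify cirquents that differ only in the names of their gates.

A **term** is a port, or $\bigwedge\Gamma$ or $\bigvee\Gamma$ for a finite *set* $\Gamma$ of terms. The symbol $\odot$ stands for either connective, the same one throughout a given rule. We write $A\wedge B$ for $\bigwedge\{A,B\}$, $A\vee B$ for $\bigvee\{A,B\}$, and $\top$ for $\bigwedge\emptyset$. The order and repetition of arguments are thus immaterial. The **weight** of a term is the number of its distinct subterms, itself included.

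Each node of a cirquent **denotes** a term. A port denotes itself. A gate labeled $\odot$ denotes $\odot\Gamma$, where $\Gamma$ is the set of terms denoted by its children. The cirquent denotes what its root denotes.

For a term $F$, let $\overline F$ be the cirquent with one node for each distinct subterm of $F$, in which the children of $\odot\Gamma$ are the members of $\Gamma$. It denotes $F$.

## 3. The rules of CL8

Here are the rules of [11, Section 3]. We write $a:\odot\Gamma$ to say that $a$ is a gate with label $\odot$ and set of children $\Gamma$. Greek capitals stand for sets of nodes, which may be empty and may overlap. Premise and conclusion must both be cirquents, and whatever is not mentioned stays unchanged.

The **restructuring rules** come in three mutually inverse pairs.

- **Deepening** turns $a:\odot(\Gamma\cup\Delta)$ into $a:\odot(\Gamma\cup\{b\})$, where $b:\odot\Delta$ is a new gate whose only parent is $a$. Its inverse is **flattening**.
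- **Lengthening** takes a node $a$ with parents $\Theta\cup\Omega$ and adds a new gate $b:\odot\{a\}$. Afterwards the parents of $b$ are $\Theta$, and those of $a$ are $\Omega\cup\{b\}$. Its inverse is **shortening**.
- **Globalization** merges two gates with the same label and the same children into one, which inherits the parents of both. Its inverse is **localization**.

There are three further rules.

- **Coupling** turns $a:\bigwedge\emptyset$ into $a:\bigvee\{p,q\}$, where $p,q$ are new ports with opposite labels.
- **Weakening** turns $a:\bigvee\Gamma$ into $a:\bigvee(\Gamma\cup\Delta)$. Precisely, the premise results from the conclusion by deleting the edges from $a$ to $\Delta\setminus\Gamma$ and then all nodes that have become unreachable.
- **Pulldown** applies to gates $c:\bigvee(\Delta\cup\{b\})$, $b:\bigwedge(\Sigma\cup\{a\})$ and $a:\bigvee(\Gamma\cup\Pi)$, where $c$ is the only parent of $b$ and $b$ is the only parent of $a$. It yields $c:\bigvee(\Delta\cup\Pi\cup\{b\})$ and $a:\bigvee\Gamma$.

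## 4. Derivability, provability and chains

A **derivation** is a sequence of cirquents in which each one after the first follows from its predecessor by a rule. A **proof** is a derivation starting from the one-node cirquent $\top$. Size is measured in any reasonable encoding. Thus a derivation has polynomial size if it has polynomially many cirquents, each with polynomially many nodes.

**Lemma 4.1.** *If two cirquents with at most $N$ nodes each denote the same term, then either is derivable from the other in at most $2N$ steps, through cirquents with at most $N$ nodes.*

**Proof.** Let a cirquent denote $F$, and suppose that two of its nodes denote the same term. Choose such a pair with the term of least height. The two nodes are gates with the same label, and by minimality they have the same children. Globalization merges them without changing any denotation. After fewer than $N$ merges we reach $\overline F$. Do this for both cirquents, and reverse one of the two derivations using localization. $\square$

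We can now transcribe the other rules for terms. A **context** is either the hole $[\,]$ or $\odot(\Gamma\cup\{K\})$, where $K$ is a context and $\Gamma$ is a finite set of terms. The members of these sets $\Gamma$ are the **side terms** of the context. Filling the hole of $K$ with $A$ gives the term $K[A]$.

A **move** replaces $K[L]$ by $K[M]$, where $L\to M$ is one of the following. Greek capitals now stand for finite sets of terms, again possibly empty or overlapping.

$$
\begin{array}{lrcll}
(1)& \odot(\Gamma\cup\Delta)&\leftrightarrow&\odot(\Gamma\cup\{\odot\Delta\})&\text{deepening, flattening}\\
(2)& A&\leftrightarrow&\odot\{A\}&\text{lengthening, shortening}\\
(3)& \bigvee\Gamma&\to&\bigvee(\Gamma\cup\Delta)&\text{weakening}\\
(4)& \bigvee\{A\wedge(B\vee C)\}&\to&(A\wedge\bigvee\{B\})\vee C&\text{pulldown}\\
(5)& \top&\to&p\vee q&\text{coupling}
\end{array}
$$

In (5), $p$ and $q$ must be ports with opposite labels that do not occur in $K$. A **chain** is a sequence of terms connected by moves.

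**Lemma 4.2.** *Suppose that a chain of $m$ moves leads from $\top$ to the term denoted by a cirquent $D$. Let $w$ bound both the weights of the terms in the chain and the number of nodes of $D$. Then $D$ has a proof consisting of $O((m+1)w)$ cirquents, each with $O(w)$ nodes.*

**Proof.** Consider one move $K[L]\to K[M]$. Draw each side as a cirquent, using:

- one shared node for each distinct subterm of the side terms of $K$ and of the arguments of the move (the terms $A,B,C,p,q$ and the members of $\Gamma,\Delta$);
- a separate gate for each connective displayed in the move, and for each connective on the path from the root of $K$ to its hole.

On each side, keep only the nodes reachable from the root. The two cirquents denote $K[L]$ and $K[M]$. Each separate gate has at most one parent, so the second cirquent follows from the first by one application of the rule named beside the move.

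There are at most $2w$ shared nodes, at most $w$ gates on the path, and at most three displayed gates. So both cirquents have at most $3w+3$ nodes. By Lemma 4.1, we can connect the axiom to the first such application, each application to the next, and the last one to $D$. $\square$

Write $A\Rightarrow B$ if there is a chain from $A$ to $B$ without move (5). Write $A\equiv B$ if there is one using only (1) and (2). The relation $\equiv$ lets us regroup conjunctions and disjunctions freely, with repetitions, at one or two moves per pair of brackets. For example, $A\equiv A\vee A$ is an instance of (2).

Both relations are transitive and preserved by contexts. In particular, if $A_i\Rightarrow B_i$ for all $i$, then $\odot_iA_i\Rightarrow\odot_iB_i$, by treating one index at a time. This remains true when some of the terms coincide, since a side term may equal the term in the hole.

For counting, we regard certain given terms as the **inputs** of a chain. The chain has **cost** at most $c$ if it has at most $c$ moves and each of its terms has at most $c$ distinct subterms that are not subterms of inputs.

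**Lemma 4.3.** *The following laws hold, with $i$ ranging over $1,\dots,m$ and $m\ge1$:*

$$
\begin{array}{lrcl}
\textit{switch:}&A\wedge(B\vee C)&\Rightarrow&(A\wedge B)\vee C,\\
\textit{parking:}&A\wedge B&\Rightarrow&A\vee(B\wedge C),\\
\textit{gathering:}&\bigwedge_i(A_i\vee B_i)&\Rightarrow&(\bigwedge_iA_i)\vee\bigvee_iB_i,\\
\textit{distribution:}&A\wedge\bigvee_iB_i&\Rightarrow&\bigvee_i(A\wedge B_i).
\end{array}
$$

*With the lettered terms as inputs, the first two cost $O(1)$ and the last two cost $O(m)$.*

**Proof.** Switch is (2), then (4), then (2).

For parking, moves (2) and (3) give $A\wedge B\Rightarrow(A\vee C)\wedge B$, and switch then gives $A\vee(B\wedge C)$.

For gathering, treat $i=1,\dots,m$ in turn. Group the other current conjuncts into one term $S$, switch $S\wedge(A_i\vee B_i)$ to $(S\wedge A_i)\vee B_i$, and flatten.

For distribution, two switches give

$$A\wedge(B\vee C)\ \equiv\ A\wedge\bigl(A\wedge(B\vee C)\bigr)\ \Rightarrow\ A\wedge\bigl((A\wedge B)\vee C\bigr)\ \Rightarrow\ (A\wedge B)\vee(A\wedge C).$$

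Use this to split off the $B_i$ one at a time, and flatten. $\square$

We claim no novelty for these laws. Switch and its use with duplication are standard in the calculus of structures [3], and gathering is a variant of the *trade* rule of [11].

An **arrangement** is a finite set of pairwise disjoint pairs $\{p,q\}$ of ports with opposite labels. For an arrangement $\beta$, put

$$E_\beta=\bigwedge\{p\vee q\mid\{p,q\}\in\beta\}.$$

**Lemma 4.4.** *There is a chain from $\top$ to $E_\beta$ of cost $O(|\beta|+1)$, with the ports as inputs.*

**Proof.** For each pair, add a conjunct $\top$ by (1) with $\Delta=\emptyset$, and apply (5) to it. The ports are new because the pairs are disjoint. $\square$

## 5. Semantics

We recall abstract resource semantics from [11, Section 5]. A **truth assignment** gives each port of a cirquent a truth value, regardless of its label. Gates and terms are evaluated as usual, so a cirquent has the same value as the term it denotes. An assignment is **consistent** with an arrangement $\alpha$ if the two ports of each pair in $\alpha$ receive different values. A cirquent is **valid** if some arrangement of its ports is **validating**, meaning that the cirquent is true under all assignments consistent with it.

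The completeness argument below is the familiar one for the one-sided sequent calculus; the possibility of a route through sequents is noted in [11]. Lemma 4.2 lets us run it directly, without the renaming of atoms, the standardization or the rank function of the original proof.

**Theorem 5.1 (Japaridze).** *A cirquent is provable in **CL8** if and only if it is valid.*

**Proof.** *Soundness.* The empty arrangement validates $\top$. No rule removes a port. Restructuring preserves the value of the root. Weakening can only raise the value of its gate $a$. Pulldown can only raise the value of its gate $c$, and its gates $a,b$ affect other nodes only through $c$. Since all gates are monotone, these rules preserve validating arrangements. For coupling, add the new pair to the arrangement; the modified gate then remains true under all consistent assignments.

*Completeness.* Let $\alpha$ validate a cirquent denoting $F$. Call a term *$\alpha$-true* if it is true under all assignments consistent with $\alpha$. We claim:

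> If $\Gamma$ is a set of subterms of $F$ and $\bigvee\Gamma$ is $\alpha$-true, then $E_\beta\Rightarrow\bigvee\Gamma$ for some $\beta\subseteq\alpha$.

We use induction on the total number of connectives in the members of $\Gamma$, written out as trees.

Suppose that $\Gamma$ consists of ports. Then it contains both members of some $\{p,q\}\in\alpha$. Otherwise, as the pairs are disjoint, some consistent assignment would make all of $\Gamma$ false. Let $\beta$ consist of this pair. Then $E_\beta\equiv p\vee q\Rightarrow\bigvee\Gamma$ by (3).

In the remaining cases, $\Gamma$ has a member $\odot\Delta$. Let $\Gamma'$ be the set of its other members.

If that member is $\bigvee\Delta$, apply the induction hypothesis to $\Gamma'\cup\Delta$ and then use (1).

If it is $\top$, take $\beta=\emptyset$ and use (2) and (3).

If it is $\bigwedge\Delta$ with $\Delta\ne\emptyset$, then $\bigvee(\Gamma'\cup\{A\})$ is $\alpha$-true for each $A\in\Delta$. The induction hypothesis supplies a set $\beta_A\subseteq\alpha$ for each $A$. Let $\beta$ be their union. Using gathering, we get

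$$E_\beta\ \equiv\ \bigwedge_{A\in\Delta}E_{\beta_A}\ \Rightarrow\ \bigwedge_{A\in\Delta}\Bigl(A\vee\bigvee\Gamma'\Bigr)\ \Rightarrow\ \Bigl(\bigwedge\Delta\Bigr)\vee\bigvee\Gamma'\ \equiv\ \bigvee\Gamma.$$

This proves the claim. Taking $\Gamma=\{F\}$ gives $E_\beta\Rightarrow F$, and Lemmas 4.4 and 4.2 give a proof of the cirquent. $\square$

## 6. The pigeonhole principle

The pigeonhole tautologies require exponential size in resolution (Haken [10]). They have polynomial size proofs with extension (Cook [5], Cook and Reckhow [6]) and in Frege systems (Buss [4]). The closest predecessor of this section is Japaridze's proof [11], discussed in the introduction. Straßburger [13] later obtained polynomial size proofs in a cut-free deep inference system with extension.

Treating the principle as a negation-free implication is also an established idea. Atserias, Galesi and Gavaldà [1] did so using threshold formulas, and Das [7] and Das and Delkos [9] developed that counting approach in other systems. Atserias, Galesi and Pudlák [2] studied general simulations by negation-free proofs. Jeřábek [12] connected such proofs with analytic deep inference. In that setting it is known that the rule for discarding conjuncts, coweakening, can be eliminated; see [8, 12].

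We need neither counting nor an elimination procedure. The recurrence and the two implications below are Cook's. Our contribution is to derive those implications directly in **CL8**, with parking in place of coweakening.

Fix $n\ge1$. For $0\le i\le n$ and $1\le j\le n$, take one port labeled $P_{ij}$ and one labeled $\neg P_{ij}$, and refer to these ports by their labels. As in [11], $PHP^n$ is the cirquent obtained from the parse tree of

$$\Bigl(\bigvee_{0\le i\le n}\ \bigwedge_{1\le j\le n}\neg P_{ij}\Bigr)\ \vee\ \bigvee\{P_{ij}\wedge P_{ej}\mid 0\le i<e\le n,\ 1\le j\le n\}$$

by merging ports with the same label. It has $O(n^3)$ nodes.

A **$k$-matrix** is a family $X$ of arbitrary terms $X_{ij}$ with $0\le i\le k$ and $1\le j\le k$. Define

$$R_i(X)=\bigvee_{1\le j\le k}X_{ij},\qquad R(X)=\bigwedge_{0\le i\le k}R_i(X),$$

$$H(X)=\bigvee\{X_{ij}\wedge X_{ej}\mid 0\le i<e\le k,\ 1\le j\le k\}.$$

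Thus $R(X)$ says that every pigeon has a seat, and $H(X)$ says that there is a collision. For $k\ge2$, let $X'$ be the $(k-1)$-matrix

$$X'_{ij}=X_{ij}\vee(X_{ik}\wedge X_{kj})\qquad(0\le i<k,\ 1\le j<k).$$

Its entries are terms over the same ports, so no new atoms are introduced. In the next three lemmas, $X$ is a $k$-matrix and its entries are the inputs.

**Lemma 6.1.** *For $k\ge2$, $\ R(X)\Rightarrow R(X')\vee H(X)$ at cost $O(k^3)$.*

**Proof.** For each $i<k$, switch and distribution give, at cost $O(k)$,

$$
\begin{aligned}
R_i(X)\wedge R_k(X)&\ \Rightarrow\ \Bigl(\bigvee_{j<k}X_{ij}\Bigr)\vee\bigl(X_{ik}\wedge R_k(X)\bigr)\\
&\ \Rightarrow\ \Bigl(\bigvee_{j<k}X_{ij}\Bigr)\vee\bigvee_{j\le k}(X_{ik}\wedge X_{kj})\ \equiv\ R_i(X')\vee(X_{ik}\wedge X_{kk}).
\end{aligned}
$$

Apply this to each conjunct below, and then gather:

$$R(X)\ \equiv\ \bigwedge_{i<k}\bigl(R_i(X)\wedge R_k(X)\bigr)\ \Rightarrow\ R(X')\vee\bigvee_{i<k}(X_{ik}\wedge X_{kk}).$$

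So far the cost is $O(k^2)$. One move (3) enlarges the last disjunction to $H(X)$, which has $O(k^3)$ subterms beyond those of the inputs. $\square$

**Lemma 6.2.** *For $k\ge2$, $\ H(X')\Rightarrow H(X)$ at cost $O(k^3)$.*

**Proof.** Fix $i<e<k$ and $j<k$, and put

$$A_1=X_{ij},\quad A_2=X_{ej},\quad B_1=X_{ik},\quad B_2=X_{ek},\quad C=X_{kj}.$$

Write conjunction as juxtaposition. By distribution and regrouping, followed by three parkings,

$$
\begin{aligned}
X'_{ij}\wedge X'_{ej}&\ =\ (A_1\vee B_1C)(A_2\vee B_2C)\\
&\ \Rightarrow\ A_1A_2\vee(A_1C)B_2\vee(A_2C)B_1\vee(B_1B_2)C\\
&\ \Rightarrow\ A_1A_2\vee(A_1C\vee B_2B_1)\vee(A_2C\vee B_1B_2)\vee(B_1B_2\vee CA_1)\\
&\ \equiv\ A_1A_2\vee A_1C\vee A_2C\vee B_1B_2.
\end{aligned}
$$

All four resulting disjuncts are disjuncts of $H(X)$: the first three are collisions in hole $j$, and the last is a collision in hole $k$.

This calculation costs $O(1)$. Perform it on each of the $O(k^3)$ disjuncts of $H(X')$, flatten, and add any missing disjuncts of $H(X)$ by (3). $\square$

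**Lemma 6.3.** *For $k\ge1$, $\ R(X)\Rightarrow H(X)$ at cost $O(k^4)$.*

**Proof.** For $k=1$ we have $R(X)\equiv X_{01}\wedge X_{11}\equiv H(X)$. For $k\ge2$, Lemma 6.1, the induction hypothesis for $X'$, and Lemma 6.2 give

$$R(X)\ \Rightarrow\ R(X')\vee H(X)\ \Rightarrow\ H(X')\vee H(X)\ \Rightarrow\ H(X)\vee H(X)\ \equiv\ H(X).$$

The chain for $X'$ is used once. Taking the entries of $X$ as its inputs, in place of those of $X'$, adds at most $2k(k-1)$ to the subterm count. Placing it in the context $[\,]\vee H(X)$ adds $O(k^3)$. The other parts cost $O(k^3)$. Hence the worst-case cost satisfies $c(k)\le c(k-1)+O(k^3)$, and $c(k)=O(k^4)$. $\square$

**Theorem 6.4 (Japaridze).** *$PHP^n$ has a **CL8**-proof of size polynomial in $n$.*

**Proof.** Let $P$ be the $n$-matrix of the ports $P_{ij}$. Lemma 4.4 and regrouping give a chain from $\top$ to the first term below. Continue by gathering within each row, gathering across the rows, and applying Lemma 6.3:

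$$
\begin{aligned}
\bigwedge_i\bigwedge_j(\neg P_{ij}\vee P_{ij})
&\ \Rightarrow\ \bigwedge_i\Bigl(\Bigl(\bigwedge_j\neg P_{ij}\Bigr)\vee R_i(P)\Bigr)\\
&\ \Rightarrow\ \Bigl(\bigvee_i\bigwedge_j\neg P_{ij}\Bigr)\vee R(P)\\
&\ \Rightarrow\ \Bigl(\bigvee_i\bigwedge_j\neg P_{ij}\Bigr)\vee H(P).
\end{aligned}
$$

The last term is the one denoted by $PHP^n$. With the $2n(n+1)$ ports as inputs, the whole chain costs $O(n^4)$. So it has $O(n^4)$ moves, and its terms have weight $O(n^4)$. By Lemma 4.2, $PHP^n$ has a proof consisting of $O(n^8)$ cirquents, each with $O(n^4)$ nodes. $\square$
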